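\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\cc}{\mathfrak c}
\newcommand{\NN}{\mathcal N}
\newcommand{\TT}{\mathcal T}
\newcommand{\Sm}{\mathcal S}
\newcommand{\Zn}{Z_{\la_n}}
\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lem}[theo]{{\sc Lemma}}
\theoremstyle{definition}
\newtheorem{rem}[theo]{{\sc Remark}}
\newenvironment{pf}[1]{\begin{proof}[\normalfont\textsc{#1}]}{\end{proof}}

\title[Zero limit measures of 1D Schr\"odinger operators]{The zero limit measures of eigenfunctions of 1D Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the semi-classical distribution of the complex zeros of almost all eigenfunctions, at a fixed energy, for every confining real polynomial potential with simple turning points. There is one limit measure for each well, except that mirror image wells share a measure, and so do the two wells of an explicit non-symmetric family of degree ten. In particular the limit is never unique when there are three or more wells, which answers a question of Hezari. The set of density zero that we discard is unnecessary for almost every potential, but for a residual set of potentials with $N$ wells it produces an $(N-1)$-parameter family of limits. The main step is to determine all algebraic relations among the Voros symbols of a fixed polynomial.
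\end{abstract}

\maketitle

\section{Introduction}

We study the eigenvalue problem
\begin{equation}\label{eq}
y''(z,\la)=\la^2q(z)\,y(z,\la),\qquad y(\cdot,\la)\in L^2(\R),\qquad \la\to+\infty .
\end{equation}
This is the Schr\"odinger equation at a fixed energy, with $\la=1/h$ and with the energy absorbed into the potential $q$. As in \cite{H}, $q$ is a real polynomial of even degree with positive leading coefficient and simple zeros, and it is negative somewhere on $\R$. Let $\la_0<\la_1<\cdots$ be the positive eigenvalues. We take the eigenfunctions real, with $\max_\R|y(\cdot,\la_n)|=1$, and put
$$\Zn=\frac1{\la_n}\sum_{\{z\in\C:\ y(z,\la_n)=0\}}\delta_z .$$
The weak$^*$ limits of subsequences of $\{\Zn\}$ are called \textit{zero limit measures}.

The main theorem of Hezari \cite{H} says that each of them has the form $\frac1\pi|\sqrt q|\,|d\gamma|$, where $\gamma$ is a finite union of level curves of $\Re S$ and $S=\int\sqrt q\,dz$. It does not say which curves occur. Hezari computed them for some quartics, leaving some subsequences undecided. He asked what the zero limit measures of a given $q$ are, and whether a potential with three or more wells can have only one.

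To state our results we need some notation. The \textit{wells} $A_1,\dots,A_N$ are the components of $\{q\le0\}\subset\R$. For a union $C$ of wells let $\al_C=\int_C|\sqrt q|\,dz$. On $\C$ we use the pseudo-distance
$$d(z,z')=\inf\int_z^{z'}\big|\Re\big(\sqrt{q(t)}\,dt\big)\big| ,$$
the infimum being over all paths. Allowing a change of variable $z\mapsto\pm z+z_0$ with $z_0\in\R$, we call $q$ \textit{symmetric} if it is even, \textit{threefold} if $q(z)=z\,p(z^3)$, and \textit{exceptional} if
\begin{equation}\label{exc}
q(z)=c\,z\,(z^3-a^2)(z^3-b^2)\big(z^3-(a+b)^2\big),\qquad 0<a<b,\quad c>0 .
\end{equation}
An exceptional potential has two wells. A \textit{cluster} is the union of a well and its mirror image if $q$ is symmetric, the union of the two wells if $q$ is exceptional, and a single well in all other cases. Our main result is

\begin{theo}\label{main}
After a set of density zero is discarded, the indices $n$ split into sets $\NN_C$, one for each cluster $C$, with the following properties.
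\begin{itemize}
\item[1.] $\NN_C$ has density $\al_C/(\al_{A_1}+\dots+\al_{A_N})$.
\item[2.] Along $\NN_C$, the functions $\la_n^{-1}\log|y(\cdot,\la_n)|$ converge in $L^1_{\rm loc}(\C)$ to a continuous function $u_C$, and
$$\Zn\longrightarrow Z_C=\frac1{2\pi}\Delta u_C .$$
Different clusters give different measures $Z_C$.
\item[3.] The formula
\begin{equation}\label{formula}
u_C(z)=2\,d(z,\R)-d(z,C)
\end{equation}
holds on $\R$. It holds on all of $\C$ if $q$ is not threefold.
\end{itemize}
\end{theo}

There is no condition on the actions or on the Stokes graph. The zero lines of $Z_C$ are the arcs of level curves of $\Re S$ from which $u_C$ increases on both sides. For the non-symmetric double-well quartic, the theorem shows that the subsequences of positive density left open in \cite[Theorem 1.4]{H} give no new limit outside a set of density zero. It also settles the question of uniqueness.

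\begin{theo}\label{unique}
A potential with $N$ wells has at least $N/2$ zero limit measures, and at least $N$ unless it is symmetric or exceptional. So no potential with three or more wells has a unique zero limit measure.

The sequence $\{\Zn\}$ converges along a set of density one if and only if $q$ has one well, or is a symmetric double well, or is exceptional. For exceptional $q$ the full sequence converges.
\end{theo}

For example, $z(z^3-1)(z^3-4)(z^3-9)$ is a non-symmetric double well with a unique zero limit measure.

The set of density zero in Theorem \ref{main} cannot be removed. For $c\in\R^N$ put
$$u_c(z)=2\,d(z,\R)-\min_j\big(c_j+d(z,A_j)\big),\qquad Z_c=\frac1{2\pi}\Delta u_c .$$
These measures are parametrized by the minimum points of $u_c$ in the $N-1$ closed barriers between the wells.

\begin{theo}\label{generic}
Consider the open set of potentials of a given degree with $N$ wells.
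\begin{itemize}
\item[1.] For Lebesgue almost every $q$ there are exactly $N$ zero limit measures, namely $Z_{A_1},\dots,Z_{A_N}$.
\item[2.] For a residual set of $q$, every $Z_c$ is a zero limit measure.
\item[3.] If all zeros of $q$ are real, every zero limit measure is one of the $Z_c$.
\end{itemize}
\end{theo}

The difficulty in Theorem \ref{main} is resonance. The zero lines move when a second well, or a configuration of finite Stokes lines in the complex plane, satisfies its quantization condition with an exponentially small error. No fixed number of terms of the WKB series excludes this for all $q$. We prove instead, in Theorem \ref{rigid}, that the Voros symbols of a fixed polynomial satisfy no algebraic relations except those due to a rotational symmetry and at most one more, which is explicit.

\begin{rem}
We compare our results with earlier work.

1. Giller \cite{G} extended the computations of \cite{H}, along special sequences of $\la$, to Stokes graphs with at most one finite line and to multi-well potentials whose finite Stokes lines are real. Pictures of the type (\ref{formula}) appear in both papers. What is new here is that they account for almost all eigenfunctions, and the list of wells that resonate. Yafaev \cite{Y} studies localization in multiple wells on the real line.

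2. Eremenko, Gabrielov and Shapiro \cite{EGS} treat the high energy limit, where only the leading term of the potential matters. Passing to subharmonic limits, as we do in Lemma \ref{profile}, is a standard device in that circle of problems.

3. It is known that the two wells of a quartic have the same quantum corrections, because they give homologous cycles on an elliptic curve; see \cite[\S10.2]{CV}. After the substitution $z^3=\zeta$, the same mechanism is behind (\ref{exc}).
\end{rem}

\section{A Review of the Exact WKB Method}

The material in this section is known. We refer to \cite{F,S} for the classical theory and to \cite{GMN,IN,A} for its formulation by triangulations. We write $\deg q=m-2$.

\subsection{The Stokes tree}\label{tree}
The \textit{Stokes lines} are the level curves of $\Re S$ issuing from the turning points, that is, from the zeros of $q$. A component of their union is a \textit{complex}. Each complex is a tree. The complementary domains are mapped by $S$ onto vertical bands and half-planes.

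Identifying points at $d$-distance zero gives a metric tree $\TT$. Its vertices are the complexes, its finite edges are the bands, and its infinite edges are the half-planes.

A complex or a level curve that meets $\R$ is invariant under conjugation. As it contains no loop, it meets $\R$ in one well or in one point. Hence $\R$ is mapped monotonically onto a line in $\TT$, which we call the \textit{axis}.

\subsection{The triangulation}\label{triang}
A $\theta$-\textit{trajectory} is a level curve of $\Im(\ee^{\ii\theta}S)$. Only finitely many angles modulo $\pi$ have a trajectory joining two turning points. Fix $\theta<\pi/2$, close to $\pi/2$, such that none of these angles lies in $[\theta,\pi/2)$.

The $\theta$-trajectories tend to infinity in $m$ directions. We regard these as the vertices $0,\dots,m-1$ of a polygon, in counterclockwise order. The trajectories from the turning points cut $\C$ into half-planes and strips. These correspond to the sides and to the diagonals of a triangulation $T$ of the polygon, and the turning points correspond to its triangles.

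Let $E$ be the set of diagonals of $T$. For $e\in E$ let $\sigma_e$ be the integral of $\sqrt q\,dz$ across the strip $e$, between its two turning points, with $\Im(\ee^{\ii\theta}\sigma_e)>0$. The $\sigma_e$ are local coordinates on the space of monic centered complex polynomials \cite{BS}.

Our choice of $\theta$ gives $\Re\sigma_e\ge0$. Each finite Stokes line crosses a single strip: otherwise, sliding it along the trajectories up to the first turning point, we would find a connection with angle in $[\theta,\pi/2)$. So we identify the finite Stokes lines, and in particular the wells, with the diagonals for which $\Re\sigma_e=0$. For a well, $\sigma_A=\ii\al_A$.

The triangles of a complex $P$ form a subpolygon. Its vertices correspond to the edges of $\TT$ at $P$: the trajectories that leave $P$ into a given domain all tend to the corresponding vertex. If a band lies between two complexes, the two vertices that they assign to it are the ends of the diagonal shared by their subpolygons.

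\subsection{Voros symbols}\label{voros}
Let $y_j(z,\la)$ be a solution of the differential equation that decays along the ray $\arg z=(2\pi j-2\arg\la)/m$. For $\la>0$, the solutions $y_0$ and $y_{m/2}$ decay at $+\infty$ and $-\infty$. Up to a constant factor,
\begin{equation}\label{wkb}
y_j=q^{-1/4}\ee^{-\la S}\big(1+O(1/\la)\big),\qquad|\arg\la-\theta|\le\pi/2,
\end{equation}
locally uniformly on the union of the trajectories that tend to $j$. Here $\Re(\ee^{\ii\theta}S)$ increases towards $j$.

For a chord $a=ij$ with $0\le i<j<m$, let $[a]$ be the Wronskian $W(y_i,y_j)$. Order the chords at a vertex $j$ as $(j,j+1),(j,j+2),\dots$. For edges $e,f$ of $T$, put $b_{ef}=1$ or $-1$ if $f$ immediately precedes or follows $e$ among the edges of $T$ at a common vertex, and $b_{ef}=0$ otherwise. The matrix $B=(b_{ef})_{e,f\in E}$ is skew-symmetric. The \textit{Voros symbols} are the cross-ratios
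$$x_e(\la)=\prod_f[f]^{b_{ef}},\qquad e\in E,$$
where $f$ runs over the four sides of the quadrilateral around $e$. They are meromorphic functions of $\log\la$.

We use the following theorem; see \cite{A}, and \cite{Ne,Ni} for the Borel summability. For large $\la$ in a sector of opening greater than $\pi$ bisected by $\arg\la=\theta$,
\begin{equation}\label{borel}
x_e(\la)=\ee^{-2\la\sigma_e}a_e(\la),
\end{equation}
where $a_e$ is the Borel sum of a formal series $\hat a_e=1+O(1/\la)$. The formal logarithm of $x_e$ is the period, around the two turning points of $e$, of the odd part of the formal solution of the Riccati equation. In particular
\begin{equation}\label{odd}
\hat a_e(-\la)=1/\hat a_e(\la).
\end{equation}
By Watson's uniqueness theorem, a polynomial in real powers of the $a_e$ either vanishes identically or is asymptotic to $c\la^{-k}$ with $c\neq0$.

\subsection{Expansion of the Wronskians}\label{expand}
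Put $\chi(a,a')=1$ if the chords $a,a'$ cross in their interiors, and $\chi(a,a')=0$ otherwise. We write $a+k$ for the chord $a$ rotated by $k$ steps.

The diagonals of $T$ crossed by $a$ form a sequence in which neighbors share a vertex. The orders at these vertices make the sequence a connected poset, the \textit{fence} of $a$. The Pl\"ucker relations give (\cite{FG,MSW}; see \cite{PRS} for this form)
\begin{equation}\label{laurent}
[a]=M_a\,F_a(x),\qquad F_a(x)=\sum_I\prod_{e\in I}x_e ,
\end{equation}
where $I$ runs over the order ideals of the fence, including the empty one. Here $M_a$ is a Laurent monomial in the brackets of the sides of the triangles that $a$ meets. It can also be written as $M_{ij}=c_ic_j\prod_ex_e^{-\chi(ij,\,e-1/2)/2}$, with $c_i$ depending only on the vertex $i$.

Replacing each $y_j$ by $y_{j-1}$ acts on the cross-ratios by a birational map $\rho$ of $(\C^*)^E$, with $\rho^m=1$. By (\ref{laurent}), for suitable monomials $x^{\beta_{e,k}}$,
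\begin{equation}\label{rho}
\rho^k(x)_e=x^{\beta_{e,k}}\prod_{f\in E}F_{f-k}^{\,b_{ef}},\qquad
\rho(x)_e=x_e^{-1}\prod_{f\in E}F_{f-1}^{\,b_{ef}} .
\end{equation}
This is the Donaldson--Thomas transformation of the polygon \cite{GS}. The fence of $f-1$ consists of $f$, which is its least element, and of the diagonals that follow $f$ at either end.

We also need the kernel of $B$. Extend $h\in\R^E$ by zero to the sides of the polygon. On each triangle we can write $h_{ij}=p_i+p_j$ uniquely, and $Bh=0$ says that adjacent triangles give the same $p_i$. The sides then force $p_{i+1}=-p_i$. So the kernel is zero for a polygon with an odd number of vertices. For an even number it is spanned by $\kappa$, where
$$\kappa_e=(\text{number of even endpoints of }e)-1 .$$
Every triangle has a side in the support of $\kappa$.

\subsection{Symmetries}
Let $\Gamma$ be the group of rotations of the polygon that preserve $T$ and $\sigma$. It fixes a diagonal or a triangle, so its order is at most $3$. The strips and half-planes are glued according to $T$ and $\sigma$, so $\Gamma$ is also the group of rotations of $\C$ that preserve $q\,dz^2$. Its order is $2$ if $q$ is symmetric, $3$ if $q$ is threefold, and $1$ otherwise. These rotations permute the $y_j$ up to constants, so $x_e(\la)$ depends only on the orbit of $e$.

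\section{Relations among the Voros Symbols}

Let $Y\subset(\C^*)^E$ be the Zariski closure of the curve $\la\mapsto x(\la)$. Let $\cc\subset\R^E$ be the space of $\Gamma$-invariant vectors.

\begin{theo}\label{rigid}
$Y$ is a subtorus. Either $Y=\exp\cc_\C$, or else $\kappa\in\cc$, $\kappa\cdot\sigma=0$ and $Y=\exp(\cc\cap\kappa^\perp)_\C$.
\end{theo}

In the second case $\kappa$ takes both signs, since the $\sigma_e$ lie in an open half-plane. We begin with the invariance properties of $Y$.

\begin{lem}\label{invar}
$Y$ is irreducible and contains $\mathbf 1=(1,\dots,1)$. It is preserved by $x\mapsto\ee^{s\sigma}x$ for $s\in\C$, by $x\mapsto1/x$, and by $\rho$.
\end{lem}

\begin{pf}{Proof of Lemma}
The curve is analytic, so $Y$ is irreducible. Write a Laurent polynomial as $R=\sum R_\omega$, where $R_\omega$ collects the monomials $x^\beta$ with $\beta\cdot\sigma=\omega$. Then $R(x(\la))=\sum\ee^{-2\la\omega}R_\omega(a(\la))$. On a ray where the numbers $\Re(\la\omega)$ are distinct, nonzero terms cannot cancel, by Watson's theorem. So $R$ vanishes on $Y$ if and only if $R_\omega(\hat a)=0$ for all $\omega$.

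This gives the invariance under $\ee^{s\sigma}$. The constant terms give $\mathbf 1\in Y$, and (\ref{odd}) gives the invariance under inversion. Finally $y_j(\cdot,\ee^{\ii\pi}\la)$ is a multiple of $y_{j-1}(\cdot,\la)$, so $x(\ee^{\ii\pi}\la)=\rho(x(\la))$.
\end{pf}

We write tangent vectors and differentials in the coordinates $\log x_e$. Put
$$\g=\{W\in\R^E:\ \ee^{sW}Y=Y\text{ for all }s\in\C\},\qquad \h=\{h\in\R^E:\ Bh\in\g\}.$$
A real vector lies in $\g$ as soon as it is tangent to $Y$ at a Zariski dense set of smooth points. The stabilizer of $Y$ is an algebraic subgroup of the torus, so $\g$ is a rational subspace and $\sigma\in\g_\C$. As $\Im(\ee^{\ii\theta}\sigma)$ is positive, we can fix a vector $w\in\g$ with positive integer entries. Note that
\begin{equation}\label{dim}
\dim\h=\dim(\g\cap\kappa^\perp)+1\le\dim\g+1 .
\end{equation}

Call a birational map \textit{positive} if it and its inverse have subtraction-free formulas. Such a map is a local isomorphism at $\mathbf 1$. If it sends $Y$ into $Y$, it therefore maps tangent spaces of $Y$ onto tangent spaces at generic points. The maps $\rho^k$ are positive.

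\begin{lem}\label{linear}
Suppose a positive map $R(x)_e=x^{\beta_e}\prod_fG_f^{\pm b_{ef}}$ preserves $Y$, where each $G_f$ is one of the polynomials $F_a$. Let $\prod_gx_g^{K(f,g)}$ be the top monomial of $G_f$. Then $K\g\subset\h$.
\end{lem}

\begin{pf}{Proof of Lemma}
As $t\to0$ and $t\to\infty$, the differential of $R$ at $t^wx$ tends to constant matrices $L_0$ and $L_\infty=L_0\pm BK$. They are invertible, because the differential of the subtraction-free map $R^{-1}$ is bounded on the positive points.

Let $W\in\g$ and let $x\in Y$ be generic. For all but finitely many $t$, the vector $(dR_{t^wx})^{-1}W$ lies in $T_{t^wx}Y=T_xY$. Hence $L_0^{-1}W$ and $L_\infty^{-1}W$ lie in $\g$. So $L_0$ and $L_\infty$ preserve $\g$, and so does $BK$.
\end{pf}

By (\ref{rho}) we obtain, for all $k$,
\begin{equation}\label{Kk}
K_k\,\g\subset\h,\qquad\text{where }K_k(f,g)=\chi(f-k,g).
\end{equation}
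Note that $(K_1W)_e$ is $W_e$ plus the sum of $W$ over the diagonals that follow $e$ at either end.

For $\Psi\subset E$, cutting the polygon along $E\setminus\Psi$ divides $\Psi$ into \textit{components}, each of which triangulates a subpolygon. We call a nonempty set $C\subset E$ a \textit{class} if
\begin{itemize}
\item[(i)] its components are all single diagonals, or are all triangles (that is, triples of sides of a triangle);
\item[(ii)] its indicator vector $1_C$ lies in $\h$, and every $W\in\g$ is constant on $C$.
\end{itemize}

\begin{lem}\label{iso}
Let $\Psi$ be a disjoint union of classes, and let $e,f$ lie in one of them. Then there is an isomorphism between the triangulated subpolygons of their components in $\Psi$ that preserves the orientation and the classes and maps $e$ to $f$.
\end{lem}

\begin{pf}{Proof of Lemma}
Draw an arrow $g\to g'$ when $b_{gg'}=1$. The only cycles of this graph come from triangles of $T$. By (i), no triangle has exactly two sides in one class. So the arrows between two different classes $C,C'$ form disjoint undirected paths.

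By (ii), $B1_{C'}$ is constant on $C$ and $B1_C$ is constant on $C'$. If some $g\in C$ had both an arrow to $C'$ and an arrow from $C'$, the first constant would be zero. By skew-symmetry so would the second, which is impossible at the end of a path. Hence the numbers of arrows from $g$ to $C'$ and from $C'$ to $g$ are both independent of $g\in C$.

Suppose some triangle has sides in three different classes $C_1\to C_2\to C_3\to C_1$. Give each arrow from $C_i$ to $C_{i+1}$ the reciprocal of the number of such arrows as its mass. At each element of $C_i$ the incoming and outgoing masses both equal $1/|C_i|$. So each of these arrows lies on a directed cycle of such arrows, which must be a triangle.

Let the \textit{type} of a triangle at its side $g$ be the list of the classes of its sides, in cyclic order from $g$, with a blank for a side outside $\Psi$. By (i) and the last two paragraphs, the class of $g$ determines the unordered pair of types of the two triangles at $g$. Match the triangles at $e$ with those at $f$ according to type. Whenever two triangles are matched, their neighbors across corresponding sides in $\Psi$ have the same type. The matching therefore extends to the whole components.
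\end{pf}

\begin{pf}{Proof of Theorem \ref{rigid}}
We show that $E$ is a disjoint union of classes. The pointed cone $\g\cap\R^E_{\ge0}$ has at least $\dim\g$ facets. To a facet we attach the set $\Phi$ of diagonals whose coordinates vanish on it. These sets are nonempty and disjoint, and on each of them every $W\in\g$ is a multiple of $w$.

\medskip
\textit{Step 1. Each component of $\Phi$ is a single diagonal or a triangle, and $w$ is constant on it.}

The map $\Sm=1/\rho$ preserves $Y$. Let $W$ be an integer vector in the relative interior of the facet. By (\ref{rho}), as $t\to0$ the maps $t^{-W}\Sm(t^Wx)$ converge to
$$\Sm_\Phi(x)_e=x_e\prod_{f\in\Phi}G_f^{-b_{ef}},$$
where $G_f$ is $F_{f-1}$ computed in the subpolygon of the component of $f$. So $\Sm_\Phi$ preserves $Y$. It is positive, since on each component it is the map $\Sm$ of the subpolygon.

For the rest of this step we work in one such subpolygon. Lemma \ref{linear} shows that $BK_1w=c'w$ there, for some $c'$. Pairing with the positive vector $K_1w$ gives $c'=0$. By the description of $\ker B$, the subpolygon has an even number of vertices, we may number them so that all its diagonals join even vertices, and $K_1w$ is a constant $c$. For a square we are done. Otherwise all chords $(j,j+2)$ with $j$ even are diagonals.

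Let $\omega(j)$ be the sum of $w$ over the diagonals at $j$. Evaluating $K_1w$ at $(j,j+2)$ gives $\omega(j)=c$ for even $j$. For a diagonal $e=ik$, the equality $(K_1w)_e=\omega(i)=\omega(k)$ then says that, on each side of $e$, the sums of $w$ over the diagonals at $i$ and at $k$ agree.

Let $\Delta$ be a triangle with even vertices. For a side $e$ of $\Delta$, let $s_e$ be $w_e$ plus this common sum on the side away from $\Delta$. Any two of the three numbers $s_e$ add up to $c$, so each equals $c/2$. If $e=ik$ belonged to two such triangles, we would get $\omega(i)=c-w_e$, which is false. So there is only one such triangle, and $w=c/2$ on its sides.

\medskip
\textit{Step 2. The components of $\Phi$ with a given shape and a given value of $w$ form a class $C$.}

We must show that $1_C\in\h$. The pull-back of the constant field $w$ by $\Sm_\Phi$ is tangent to $Y$. It equals $w+Bv$, where $v$ is supported on $\Phi$ and $v_f$ is the derivative of $\log G_f$ along $w$ in the variables $x'=\Sm_\Phi(x)$. For a single diagonal, $v_e=w_ex_e/(1+x_e)$. For a triangle with sides $1,2,3$ we have, up to cyclic permutation,
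$$G_1=1+x_1+x_1x_2,\qquad x_1'=x_1G_2/G_3,\qquad G_1=1+x_1'+x_1'x_3',$$
and so
$$v_1=w_1\Big(1-\frac1{G_1}+\frac{x_3x_1}{G_3}\Big).$$
At a smooth point $x\in Y$, the rational function $t\mapsto Bv(t^wx)$ takes its values in $T_xY$ and vanishes at $t=0$.

Call a triangle \textit{wild} if $x_1=x_2=x_3$ does not hold identically on $Y$, and call all other components \textit{tame}. On a tame component $\Pi$ the $G_f$ agree on $Y$ with one polynomial $G_\Pi$, of the form $1+x_e$ or $1+x_e+x_e^2$. There $v(t^wx)=t\partial_t\log G_\Pi(t^wx)$.

Let $\Pi$ be wild, and let $\Pi'$ be tame, or wild with a larger value of $w$. We claim that for generic $x\in Y$ the polynomials $G_f(t^wx)$ of $\Pi$ and of $\Pi'$ have no common root $t$. Otherwise some pair of them has a common root for every $x\in Y$.

The Taylor coefficient of $t^{w_1}$ in $Bv(t^wx)$, where $w_1$ is the value on $\Pi$, is a polynomial vector field tangent to $Y$. Its flow on $Y$ fixes the coordinates of $\Pi'$. On $\Pi$ it is $\dot x_1=w_1x_1(x_3-x_2)$ and cyclically, which preserves $x_1+x_2+x_3$ and $x_1x_2x_3$. The common root is constant along a flow line, so the line satisfies an equation such as $1+\tau x_1+\tau^2x_1x_2=0$. But the plane cubic $x_1+x_2+x_3=c_1$, $x_1x_2x_3=c_2\ne0$ contains no line, so it is irreducible and meets this conic in a finite set. Thus the flow fixes the coordinates of $\Pi$. This means that $x_1=x_2=x_3$ on $Y$, a contradiction.

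By the claim and partial fractions, we may split $v$ into its tame part and one wild part for each value of $w$, and $B$ maps each part into $T_xY$. Letting $t\to\infty$ shows that the indicator of each wild part lies in $\h$.

The values of the tame part of $v(t^wx)$ span the same space as its residues in $t$, which are multiples of vectors with entries $0$ and $1$. There are finitely many such spaces, so one of them occurs for a Zariski dense set of $x$. This space lies in $\h_\C$, and by density it also contains the values for $x=\mathbf 1$. Grouping the tame components into sets $D$ by shape and value of $w$, we get
$$\sum_D\Big(t\partial_t\log\frac{1-t^{p_Dw_D}}{1-t^{w_D}}\Big)1_D\in\h\qquad(t>0),$$
where $p_D=2$ for single diagonals and $p_D=3$ for triangles.

Any three of these coefficient functions are linearly independent. Indeed the functions $t\partial_t\log(1-t^k)$ are independent, and the graph with edges $\{k,2k\}$ and $\{k,3k\}$ has no cycle shorter than four. On the other hand, $\h$ contains a nonzero vector supported on each set $\Phi$. So by (\ref{dim}) it contains at most two independent vectors supported on a given $\Phi$. Hence there are at most two sets $D$, and each $1_D$ lies in $\h$. This completes Step 2.

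\medskip
\textit{Step 3. Let $E_0$ be the union of the sets $\Phi$. If $E_1=E\setminus E_0$ is nonempty, it is a class.}

The space $\h$ contains the vectors $1_C$ of Step 2 and the positive vector $K_1w$. So equality holds in (\ref{dim}), each $\Phi$ is a single class, $\g\perp\kappa$, and the cone is simplicial. Thus $\g$ has a basis of vectors $W^C\ge0$ that agree with $1_C$ on $E_0$. As $\kappa$ is orthogonal to them, it is not a combination of the $1_C$. Therefore
\begin{equation}\label{hspan}
\h=\operatorname{span}(1_C)\oplus\R\kappa .
\end{equation}
Since $K_1w>0$, we may number the vertices so that $\kappa=1$ on $E_1$. Every vector of $\h$ is constant on $E_1$.

We first show that $E_1=\{\kappa=1\}$. Let $\omega(i)$ be the sum of $w$ over all diagonals at $i$. The vector $h=(K_1+K_{-1})w\in\h$ has entries $h_{ik}=\omega(i)+\omega(k)$. Let $c$ be its value on $E_1$. For $e=ik\in E_0$, let $r(i)$ and $r(k)$ be the parts of $\omega(i)$ and $\omega(k)$ that come from outside the component of $e$ in $E_0$. By (\ref{hspan}) and Lemma \ref{iso} for $E_0$, the number
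$$r(i)+r(k)-c\,(\kappa_e+1)$$
depends only on the class of $e$. Now $r(i)=0$ unless $i$ is an end of a diagonal of $E_1$, and in that case $i$ is even and $r(i)\le\omega(i)<c$. So this number is zero if $\kappa_e=-1$ and negative otherwise.

It follows that on each class either $\kappa=-1$ or $\kappa\ge0$. In the second case $\kappa\cdot W^C=0$ forces $\kappa=0$ on $C$ and $W^C=0$ on $E_1$. Hence $E_1=\{\kappa=1\}$ and $1_{E_1}\in\h$.

Let $|e|\le m/2$ be the number of sides cut off by $e$. Then
$$\sum_{k=0}^{m-1}K_k(e,f)=2\min(|e|,|f|)-2 .$$
So $\sum_k(K_kw)_e$ is a strictly increasing function of $|e|$ on $E$, and all $e\in E_1$ have the same length $\ell$. If $\ell=m/2$, then $E_1$ is one diagonal and we are done.

Otherwise let $W=W^C$, where $\kappa=-1$ on $C$. The diagonals of $C$ share no vertex with those of $E_1$. So for $e\in E_1$ we have $(K_1W)_e=W_e+W_{e-\ell}$, where the second term is omitted if $e-\ell\notin E_1$. This is constant on $E_1$, and the sum of these vectors $W$ is positive on $E_1$. Hence either no two diagonals of $E_1$ share a vertex, or $E_1$ is a union of closed polygons. Such a polygon is a triangle, since its own diagonals in $T$ would be longer elements of $E_1$. There is room for only one such triangle.

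In both cases each $W^C$ is constant on $E_1$. So $E_1$ is a class.

\medskip
\textit{Step 4. Conclusion.}

By Lemma \ref{iso} for $E$, the classes are the orbits of a group of rotations. It preserves $\sigma\in\g_\C$, so it lies in $\Gamma$. The space $\cc'$ of vectors constant on classes thus contains $\cc$. By (ii), $B\cc'\subset\g\subset\cc'$. As $B$ is skew-symmetric with kernel $\R\kappa$, we have $B\cc'\supset\cc'\cap\kappa^\perp$. Therefore
$$\exp(\cc\cap\kappa^\perp)_\C\subset Y\subset\exp\cc_\C .$$
Being irreducible, $Y$ is one of these two tori. If they differ, then $\kappa\in\cc$, because $\Gamma$ acts on $\kappa$ by signs. If $Y$ is the smaller one, then $\kappa\cdot\sigma=0$.
\end{pf}

\section{Proofs of the Theorems}

For a solution $y$ put $\|y\|=|y|+\la^{-1}|y'|$. By the differential equation, the functions $\la^{-1}\log\|y\|$ are locally Lipschitz, uniformly in $\la$. So any sequence of them that is bounded at one point has locally uniformly convergent subsequences. We call the limits as $\la\to+\infty$ \textit{profiles}.

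\begin{lem}\label{profile}
A profile $u$ is a function on $\TT$ which is convex, with slopes $\pm1$, on each edge. It cannot descend from a complex into both domains bordering one of its Stokes lines. Along the corresponding sequence, $\la^{-1}\log|y|\to u$ in $L^1_{\rm loc}$, and the normalized zero measures converge to $\frac1{2\pi}\Delta u$.
\end{lem}

\begin{pf}{Proof of Lemma}
In a small disc without turning points there is a basis of solutions $q^{-1/4}\ee^{\pm\la S}(1+O(1/\la))$. Expanding $y$ in it gives
$$u=\max(c_++\Re S,\ c_--\Re S),\qquad c_\pm\in[-\infty,\infty).$$
This implies the first two statements. It also shows that $\la^{-1}\log|y|\to u$ off a finite union of curves. These functions are subharmonic and locally bounded above, so they converge in $L^1_{\rm loc}$. Now apply $\frac1{2\pi}\Delta$.
\end{pf}

Let $u$ be a profile of eigenfunctions. Then $u(\bar z)=u(z)$ and $\max_\R u=0$. On the two outer half-lines where $q>0$, both $|y|$ and $|y'|$ decrease towards infinity, and so does $u$. By the lemma, the local maxima of $u$ on the axis occur only at wells.

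The measure $\Delta u$ determines $u$. Indeed, two such profiles with the same Laplacian differ by a harmonic function, which is constant on the half-plane domain at $+\infty$.

\begin{lem}\label{reson}
Suppose that a profile descends from a complex $P$ along two edges, for a length greater than $\delta>0$. Let $i,j$ be the corresponding vertices of the subpolygon of $P$. Then $|F_{ij}(x(\la))|\le\ee^{-2\delta\la+o(\la)}$ along the sequence.
\end{lem}

\begin{pf}{Proof of Lemma}
Normalize $y$ so that its profile vanishes on $P$. For each vertex $k$ of the subpolygon, normalize $y_k$ by (\ref{wkb}) with $\Re S=0$ on $P$. The brackets of the edges of $T$ in the subpolygon then have modulus $\ee^{o(\la)}$, and so does $M_{ij}$.

Evaluate $W(y,y_i)$ at distance $\delta$ from $P$ on a trajectory from $P$ to $i$. This gives $|W(y,y_i)|\le\ee^{-2\delta\la+o(\la)}$, and the same holds for $j$. Now take norms at a point of $P$ in the identity
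\begin{equation}\label{cramer}
W(y_i,y_j)\,y=W(y,y_j)\,y_i-W(y,y_i)\,y_j
\end{equation}
and use (\ref{laurent}).
\end{pf}

The \textit{weight} of a monomial $x^\beta$ is $\nu=2\Re(\beta\cdot\sigma)$. It depends only on the restriction of $x^\beta$ to $Y$, and $|x^\beta|\asymp\ee^{-\nu\Re\la}$ for $|\Im\la|\le1$ and $\Re\la$ large. In this half-strip, for each well $A$, the function $1+x_A$ has simple zeros
$$\mu_k^A=\frac{(k+\frac12)\pi}{\al_A}+O(1/k).$$
The next lemma is the usual quantization rule for several wells, in the form that we need.

\begin{lem}\label{quant}
The large eigenvalues are the zeros of $F=F_{0,m/2}$, and
\begin{equation}\label{F}
F=\prod_{j=1}^N(1+x_{A_j})+(\text{monomials of positive weight}).
\end{equation}
Up to finite sets, the indices split into sets $\NN_A$, one for each well, such that the $\la_n$ with $n\in\NN_A$ correspond bijectively to the $\mu^A_k$, with exponentially small errors.
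\end{lem}

\begin{pf}{Proof of Lemma}
Let $P_1,P_2,\dots$ be the complexes on the axis, from left to right. Let $l_s$ and $r_s$ be the vertices for the left and right edges at $P_s$. Then $l_1=m/2$, and the last $r_s$ is $0$. If $P_s$ contains a well $A$, the chord $l_sr_s$ crosses only $A$, so $F_{l_sr_s}=1+x_A$. Otherwise this chord is an edge of $T$, and $F_{l_sr_s}=1$.

The band between $P_s$ and $P_{s+1}$ gives the diagonal $e=l_{s+1}r_s$, of positive weight. Its trajectories cross $\R$ from $l_{s+1}$ above to $r_s$ below. So the diagonals that follow $e$ at $l_{s+1}$ lie to its right, and those that follow it at $r_s$ lie to its left. Setting $x_e=0$ in (\ref{laurent}) deletes $e$ and these diagonals from the fence. This gives $F_{l_1r_{s+1}}=F_{l_1r_s}F_{l_{s+1}r_{s+1}}$ modulo $x_e$, which is trivially true if $l_1r_{s+1}$ does not cross $e$. Induction gives (\ref{F}).

The zeros of $W(y_0,y_{m/2})$ in the half-strip are real and simple, because $\int|y'|^2=-\la^2\int q|y|^2$ for an eigenfunction. The last statement follows from Rouch\'e's theorem, applied to unions of exponentially small discs around the points $\mu_k^A$.
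\end{pf}

In particular $\NN_A$ has density $\al_A/\sum_j\al_{A_j}$. We say \textit{almost all} for ``all except a set of density zero'', and we put $Y_A=Y\cap\{x_A=-1\}$.

\begin{lem}\label{density}
Let $R$ be a Laurent polynomial whose monomials all have weight $\nu$. Suppose it does not vanish identically on any component of $Y_A$. Then for some $M$ and almost all $n\in\NN_A$,
$$|R(x(\la_n))|\ge\la_n^{-M}\ee^{-\nu\la_n}.$$
\end{lem}

\begin{pf}{Proof of Lemma}
It suffices to prove the bound at $\mu_k=\mu_k^A$, where $\log x_A=-(2k+1)\pi\ii$. Choose monomial coordinates $(\tau,\xi)$ on the torus $Y$ with $x_A=\tau^p$. Fix $k$ modulo $p$. Then $\tau(\mu_k)$ is constant, and $R$ reduces to a nonzero Laurent polynomial $\sum c_\beta\xi^\beta$.

By (\ref{borel}), $\xi^\beta=\ee^{-\nu\la}x_A^{r_\beta}\phi_\beta$, where $r_\beta\in\R$ and $\phi_\beta$ is a product of real powers of the $a_e$. Group the $\beta$ according to $r_\beta$ modulo $\mathbb Q$, and choose a representative $r_g$ in each group $g$. Fix $k$ also modulo the denominators of all $r_\beta-r_g$ with $\beta\in g$. Then
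$$R(x(\mu_k))=\ee^{-\nu\mu_k}\sum_g\ee^{-(2k+1)\pi\ii r_g}f_g(\mu_k),\qquad f_g=\sum_{\beta\in g}c'_\beta\phi_\beta ,$$
with nonzero constants $c'_\beta$.

The functions $\tau(\la),\xi(\la)$ are algebraically independent, so no $f_g$ vanishes identically. By Watson's theorem, the sum over $g$ equals
$$k^{-M}\Big(\sum_gc_g\ee^{-2\pi\ii kr_g}+o(1)\Big)$$
for some $M$, where not all $c_g$ are zero.

Along our progression, the points $(\ee^{-2\pi\ii kr_g})_g$ are equidistributed in a coset of a compact group. The differences of the $r_g$ are irrational, so the coordinates are distinct characters of its identity component. The linear form with coefficients $c_g$ therefore vanishes only on a null subset of the coset. Hence the expression in parentheses has modulus at least $1/k$ for almost all $k$.
\end{pf}

We now use Theorem \ref{rigid} to check the hypothesis of Lemma \ref{density}. We need the following observation twice.
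\begin{itemize}
\item[$(*)$] If $\kappa\cdot\sigma=0$ and the support of $\kappa$ consists of two diagonals, then $q$ is symmetric.
\end{itemize}
Indeed, there are then at most four triangles, so $m=6$. The two diagonals cut off vertices of opposite parity, so these vertices are opposite. The third diagonal is a diameter, and the half-turn preserves $T$ and $\sigma$.

\begin{lem}\label{wells}
If $A,A'$ are wells and $1+x_{A'}$ vanishes on a component of $Y_A$, then $A$ and $A'$ lie in the same cluster.
\end{lem}

\begin{pf}{Proof of Lemma}
This is clear if their $\Gamma$-orbits $O,O'$ coincide, so suppose they differ. The coordinates $A$ and $A'$ are proportional on the Lie algebra of $Y$. So we are in the second case of Theorem \ref{rigid}, with $\kappa=\pm(1_O-1_{O'})$. Then $x_A^{|O|}=x_{A'}^{|O'|}$, and every turning point is an end of a Stokes line in $O\cup O'$. By $(*)$, $\Gamma$ is not trivial.

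If $|\Gamma|=2$, then $\kappa\in\cc$ forces $4\mid m$, while $4\le m-2=2(|O|+|O'|)\le8$. So $\{|O|,|O'|\}=\{1,2\}$, which is incompatible with $x_A=x_{A'}=-1$.

If $|\Gamma|=3$, then $q=z\,p(z^3)$ after a translation. All zeros of $q$ are rotations of real ones, and $A,A'$ are the only wells. So $p$ is a cubic with real roots $\zeta_1,\zeta_2,\zeta_3$, and $\al_A=\al_{A'}$. With $\zeta=z^3$ we have $\sqrt q\,dz=\frac13\sqrt{p(\zeta)/\zeta}\,d\zeta$. The residue of this form at infinity is a nonzero multiple of $\al_A-\al_{A'}$. It is also a nonzero multiple of
\begin{equation}\label{res}
\zeta_1^2+\zeta_2^2+\zeta_3^2-2(\zeta_1\zeta_2+\zeta_2\zeta_3+\zeta_3\zeta_1)=(\zeta_1+\zeta_2-\zeta_3)^2-4\zeta_1\zeta_2 .
\end{equation}
So (\ref{res}) vanishes. The roots then have the same sign and are $\pm(a^2,b^2,(a+b)^2)$ in some order. Thus $q$ is exceptional.
\end{pf}

\begin{lem}\label{chords}
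Suppose $q$ is not threefold. Let $A$ be a well with cluster $C$, and let $a$ be a chord of the subpolygon of a complex $P$. If $F_a$ vanishes on a component of $Y_A$, then the fence of $a$ is a single well of $C$.
\end{lem}

\begin{pf}{Proof of Lemma}
The fence is a path $\pi$ of finite Stokes lines in $P$, and it contains at most one well. Suppose it is not a single well of $C$. We use two facts.

First, a connected poset is not a disjoint union of two nonempty ideals. So the multilinear polynomial $F_a$ has no nontrivial factorization.

Second, if $\pi$ contains a well of $C$, it cannot pass through all turning points. For then a second finite Stokes line leaves an end of this well, its conjugate is a third, and the finite lines of $P$ form a tree that is not a path.

Let $F'$ be obtained from $F_a$ by identifying the variables in each $\Gamma$-orbit and putting $x_A=-1$. Then $F'\ne0$. Indeed, cancellation of both the constant term and the top term would need a well $A'\in\pi$ of $C$ such that $\{A'\}$ and $\pi\setminus\{A'\}$ are both ideals. So we are in the second case of Theorem \ref{rigid}. Then $F'$ is divisible by a binomial involving all orbits in the support of $\kappa$ other than that of $A$. Hence $\pi$ meets each of these orbits.

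Let $\Gamma$ be trivial. Then $\pi\cup\{A\}$ passes through all turning points, so $A\notin\pi$. Thus $F'=F_a$ is irreducible, so it is a binomial and $\pi$ is a single line. This contradicts $(*)$.

Let $|\Gamma|=2$. Then $4\mid m$, so the diameter $e_0$ of $T$ has $\kappa_{e_0}=\pm1$. All other orbits have two elements. In the orbit variables, $Y$ is therefore given by $x_{e_0}=x^{2\beta}$, where $\beta\neq0$ has entries $0,\pm1$.

If $A\ne e_0$, then $e_0\in\pi$, so $P$ is its own mirror image. It contains no well of $C$, since it would contain both. But $Y_A$ is connected and contains the point where all variables outside $C$ equal $1$, and $F_a>0$ there.

If $A=e_0$, the components of $Y_A$ are $x^\beta=\pm\ii$. Being real, $F'$ vanishes on both, so it has degree two in each variable of $x^\beta$. Then $\pi$ contains both members of each of these orbits, and hence also the central line $A$. So it passes through all turning points, which is again a contradiction.
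\end{pf}

We say that a function $f(\la)$ \textit{has a rate} along a sequence if $\la^{-1}\log|f|$ converges in $[-\infty,\infty)$.

\begin{lem}\label{rates}
If every $F_{0j}(x(\la))$ has a rate along a sequence of eigenvalues, then the eigenfunctions have only one profile along it.
\end{lem}

\begin{pf}{Proof of Lemma}
Normalize the $y_j$ by (\ref{wkb}). The brackets of the edges of $T$ have finite rates, so by (\ref{laurent}) each $[0j]$ has a rate. In the strip or half-plane with ends $i,j$, formulas (\ref{wkb}) and (\ref{cramer}) give
$$|[ij]|\,\|y_0\|\asymp|W(y_0,y_j)|\,\|y_i\|+|W(y_0,y_i)|\,\|y_j\| .$$
So $\la^{-1}\log\|y_0\|$ converges on a dense set, and hence locally uniformly. The eigenfunction is a multiple of $y_0$.
\end{pf}

\begin{pf}{The Proofs of Theorems \ref{main} and \ref{unique}}
Let $\NN_C$ be the union of the sets $\NN_A$ with $A\subset C$. It has the required density. By Lemma \ref{profile} it is enough to show that, after a set of density zero is discarded, the eigenfunctions have only one profile $u$ along $\NN_C$, and that it satisfies part 3. The measures $Z_C$ are then distinct, since $u_C|_\R$ attains its maximum exactly on $C$. Theorem \ref{unique} follows by counting clusters, together with Case 3 below.

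Suppose first that $q$ is not exceptional. By Lemmas \ref{reson}, \ref{density} and \ref{wells}, we can discard a set of density zero so that the local maxima of $u$ on the axis lie in $C$. If $q$ is symmetric, so is $u$. In either case $u=-d(\cdot,C)$ on $\R$.

\medskip
\textit{Case 1: $q$ is not threefold.} By Lemmas \ref{reson}, \ref{density} and \ref{chords}, we can also arrange that $u$ descends from a vertex of $\TT$ along two edges only if both lie on the axis.

An edge that leaves the axis has a different conjugate edge at the same vertex. Since $u(\bar z)=u(z)$, the profile must start by ascending along it. By convexity it ascends along the whole edge. At the next vertex the edge leading back is descending, so all the other edges ascend, and so on. Hence, if $z_*$ is the point of the axis nearest to $z$,
\begin{equation}\label{ext}
u(z)=u(z_*)+d(z,\R).
\end{equation}
Since $d(z,C)=d(z,\R)+d(z_*,C)$, this is (\ref{formula}).

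\medskip
\textit{Case 2: $q$ is threefold but not exceptional.} Here $C$ is one well $A$. All orbits have three elements, so by Theorem \ref{rigid} we can take $x_A$ as one of the monomial coordinates on $Y$. We show that every Laurent polynomial $R$ on $Y$ has a rate along almost all of $\NN_A$. Then Lemma \ref{rates} applies.

Let $H=\prod_{A'\ne A}(1+x_{A'})$. By Lemmas \ref{density} and \ref{wells}, it has rate zero along almost all of $\NN_A$. Let $R_0$ be the part of $R$ of lowest weight. If $R_0$ does not vanish on $Y_A$, Lemma \ref{density} gives the rate of $R$. Otherwise $R_0=(1+x_A)R_1$, and we replace $R$ by $HR-R_1F$. At eigenvalues this only multiplies $R$ by $H$, and by (\ref{F}) it raises the lowest weight.

All weights that can arise lie in a finite set plus a finitely generated semigroup of positive numbers. So either the process stops, or the lowest weight tends to infinity and $R$ has rate $-\infty$.

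\medskip
\textit{Case 3: $q$ is given by (\ref{exc}).} We discard no index. Let $A_1$ be the well that ends at $0$. Cut the plane along the rotations of $A_1$ and $A_2$, and integrate the odd part of the formal Riccati solution over a large circle. Its leading term has no residue, by (\ref{res}), and the other terms are $O(z^{-7})$. So the integral is zero. Collapsing the circle onto the cuts gives $3(\log x_{A_1}\pm\log x_{A_2})=0$ as formal series. The sign is minus, because the actions are positive. By Watson's theorem, $x_{A_1}=x_{A_2}$. We call this function $X$.

A complex that meets one of the three rotations of $\R$ is symmetric about that line. If it meets two of them it is invariant under $\Gamma$, and so, being a tree, it contains $0$. Hence there are four complexes. One contains the three rotations of $A_1$, and each of the others contains one rotation of $A_2$. Only two lie on the axis. Let $e$ be the diagonal of the band between them, and let $L=d(A_1,A_2)$.

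The orbits in $E$ are those of $A_1$, $e$ and $A_2$, and these three diagonals form the fence of $F$. By (\ref{F}), $e$ is its greatest element. So $F=(1+X)^2+X^2x_e$, and at the eigenvalues
$$x_e=-(1+X)^2/X^2,\qquad|1+X|\sim\ee^{-L\la}.$$
Each $F_{0j}$ thus becomes a Laurent polynomial in $X$. It has a rate, determined by its order of vanishing at $X=-1$. By Lemma \ref{rates}, the full sequence has a single profile.

By Lemma \ref{reson}, this profile descends from each well into the barrier for a length at most $L/2$. So its minimum there is at the midpoint, and $u=-d(\cdot,A_1\cup A_2)$ on $\R$.
\end{pf}

\begin{pf}{Proof of Theorem \ref{generic}}
Call $q$ \textit{regular} if each finite Stokes line is its own conjugate. Otherwise two different coordinates $\sigma_e$ coincide. So the non-regular potentials lie in a countable union of proper analytic subsets, which is null and meager.

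For regular $q$, a complex is a single turning point off the axis, a well, or a pair of conjugate turning points joined across $\R$, in each case with its infinite Stokes lines. At a well, the upper and lower domains border a common Stokes line. At a conjugate pair, each of them borders both the left and the right domain. At a single turning point, any two domains border each other. So Lemma \ref{profile} and the argument of Case 1 give (\ref{ext}), provided that $u|_\R$ has no local minimum at a conjugate pair.

\medskip
\textit{Part 3.} By \S\ref{tree}, $q$ is regular, and it has no conjugate pairs. On the axis $u$ has slopes $\pm1$, and going uphill from any point we reach a well. So $u=u_c$ on $\R$, with $c_j=-u(A_j)$. By (\ref{ext}), $u=u_c$ on $\C$.

\medskip
For the other parts, note that $q\mapsto(\al_{A_1},\dots,\al_{A_N})$ is a submersion. Indeed, $\delta\al_A=-\frac12\int_A\delta q/\sqrt{|q|}$, and a polynomial $\delta q$ of degree less than $N$ can have any prescribed signs on the wells.

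\medskip
\textit{Part 1.} Near a given potential we can keep $\theta$ and $T$ fixed. Then $x_A$ is holomorphic in the coefficients of $q$, with uniform asymptotics. It differs by $O(\la^{-\infty})$ from the symbol defined with an angle adapted to $q$, since both have the same expansion. For wells $A\neq A'$,
$$\log x_{A'}(\mu_k^A)=-(2k+1)\pi\ii\,\al_{A'}/\al_A+O(1/k),$$
and by Cauchy's inequalities the error is also $O(1/k)$ in $C^1$.

The ratio $\al_{A'}/\al_A$ has no critical points. So locally the set of $q$ with $|1+x_{A'}(\mu_k^A)|<k^{-2}$ has measure $O(k^{-2})$. By the Borel--Cantelli lemma, almost every $q$ lies in only finitely many of these sets. For such $q$, Lemma \ref{reson} shows that every profile along $\NN_A$ equals $-d(\cdot,A)$ on $\R$. If $q$ is also regular, (\ref{ext}) finishes the proof.

\medskip
\textit{Part 2.} Fix rational points $p_1<\dots<p_{N-1}$, and put $p_0=-\infty$, $p_N=+\infty$. Let $U$ be the open set of potentials for which each $p_j$ is interior to the $j$th barrier. Let $U_M\subset U$ consist of those having an eigenfunction with $\la>M$ and with a real zero at distance less than $1/M$ from each $p_j$. This set is open, and we claim it is dense in $U$.

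Let $\la^{(j)}_k(q)$ be the $k$th Dirichlet eigenvalue on $(p_{j-1},p_j)$. It is continuous in $q$, and Weyl's law gives $\pi k/\la_k^{(j)}\to\al_{A_j}$ locally uniformly. Take a local section $\al\mapsto q_\al$ of the submersion through a given point of $U$, with actions $\al^0$. For large $\Lambda$ put $k_j=\lfloor\Lambda\al_j^0/\pi\rfloor$. The map
$$\al\mapsto\big(\pi k_j/\la^{(j)}_{k_j}(q_\al)\big)_{j=1}^N$$
is uniformly close to the identity. By Brouwer's theorem it takes the value $(\pi k_j/\Lambda)_j$ at a point near $\al^0$. There all $N$ Dirichlet problems have the eigenvalue $\Lambda$. Their eigenfunctions, suitably scaled, join to an eigenfunction of (\ref{eq}) that vanishes at every $p_j$. This proves the claim.

So for a residual set of regular $q$, and for every choice of rational points in the open barriers, there is a sequence of eigenfunctions with zeros tending to these points. In a barrier, $|y|$ and $|y'|$ increase away from a zero. A profile of this sequence therefore has its minimum on the $j$th barrier at $p_j$, and this determines it on $\R$.

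If no $p_j$ lies on a Stokes line, (\ref{ext}) shows that the limit measure is the $Z_c$ with these minimum points. Such measures are dense in the family $\{Z_c\}$, and the set of zero limit measures is closed.
\end{pf}

\begin{rem}
Two points remain open. For threefold potentials, the rotated copies of a well resonate with it. Cases 2 and 3 prove that the limit exists, but in place of a closed formula off the real axis they give only a recursion for the rates. Also, Theorem \ref{rigid} relies on the turning points being simple. Are there further exceptional families when multiple turning points are allowed?
\end{rem}

\begin{thebibliography}{GMN}

\bibitem[A]{A} D. G. L. Allegretti, \textit{Voros symbols as cluster coordinates}, J. Topol. 12 (2019); arXiv:1802.05479.

\bibitem[BS]{BS} T. Bridgeland and I. Smith, \textit{Quadratic differentials as stability conditions}, Publ. Math. IH\'ES 121 (2015).

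\bibitem[CV]{CV} Y. Colin de Verdi\`ere, \textit{A semi-classical inverse problem II: reconstruction of the potential}, arXiv:0802.1643.

\bibitem[EGS]{EGS} A. Eremenko, A. Gabrielov and B. Shapiro, \textit{High energy eigenfunctions of one-dimensional Schr\"odinger operators with polynomial potentials}, Comput. Methods Funct. Theory 8 (2008); arXiv:math-ph/0703049.

\bibitem[F]{F} M. V. Fedoryuk, \textit{Asymptotic Analysis: Linear Ordinary Differential Equations}, Springer, 1993.

\bibitem[FG]{FG} V. Fock and A. Goncharov, \textit{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. IH\'ES 103 (2006).

\bibitem[GMN]{GMN} D. Gaiotto, G. Moore and A. Neitzke, \textit{Wall-crossing, Hitchin systems, and the WKB approximation}, Adv. Math. 234 (2013).

\bibitem[G]{G} S. Giller, \textit{The semiclassical small-$\hbar$ limit of loci of roots of fundamental solutions for polynomial potentials}, arXiv:0805.0373.

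\bibitem[GS]{GS} A. Goncharov and L. Shen, \textit{Donaldson--Thomas transformations of moduli spaces of G-local systems}, Adv. Math. 327 (2018).

\bibitem[H]{H} H. Hezari, \textit{Complex zeros of eigenfunctions of 1D Schr\"odinger operators}, Int. Math. Res. Not. (2008); arXiv:math-ph/0703028.

\bibitem[IN]{IN} K. Iwaki and T. Nakanishi, \textit{Exact WKB analysis and cluster algebras}, J. Phys. A 47 (2014).

\bibitem[MSW]{MSW} G. Musiker, R. Schiffler and L. Williams, \textit{Positivity for cluster algebras from surfaces}, Adv. Math. 227 (2011); arXiv:0906.0748.

\bibitem[Ne]{Ne} G. Nemes, \textit{On the Borel summability of WKB solutions of certain Schr\"odinger-type differential equations}, J. Approx. Theory 265 (2021); arXiv:2004.13367.

\bibitem[Ni]{Ni} N. Nikolaev, \textit{Existence and uniqueness of exact WKB solutions for second-order singularly perturbed linear ODEs}, Comm. Math. Phys. 400 (2023), 463--517.

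\bibitem[PRS]{PRS} V. Pilaud, N. Reading and S. Schroll, \textit{Posets for $F$-polynomials in cluster algebras from surfaces}, arXiv:2311.06033.

\bibitem[S]{S} Y. Sibuya, \textit{Global Theory of a Second Order Linear Ordinary Differential Equation with a Polynomial Coefficient}, North-Holland, 1975.

\bibitem[Y]{Y} D. R. Yafaev, \textit{Passage through a potential barrier and multiple wells}, arXiv:1611.04107.

\end{thebibliography}

\end{document}
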